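\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\fs}{\mathrm{fs}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\LS}{\mathrm{LS}}
\DeclareMathOperator{\stab}{STAB}
\DeclareMathOperator{\fra}{FRAC}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[SDP-operator and full-support-perfect graphs]{Lov\'asz-Schrijver SDP-operator and\\ full-support-perfect graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A graph is $\LS_+$-perfect if one round of the Lov\'asz-Schrijver semidefinite operator turns its edge relaxation into its stable set polytope. Bianchi, Escalante, Nasini and Tun\c{c}el proved that an imperfect graph which is both full-support-perfect and $\LS_+$-perfect is the complete join of a complete graph and a minimally imperfect graph. We give a short proof of this theorem. It uses a single certificate matrix, which is positive semidefinite by the Cauchy-Schwarz inequality. It needs no graph operations, no base cases and no appeal to the Strong Perfect Graph Theorem.
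\end{abstract}

\maketitle

\section{Introduction}

Berge's \emph{perfect} graphs are those in which the chromatic number and the clique number agree on all induced subgraphs. Gr\"otschel, Lov\'asz and Schrijver showed that they are also the graphs whose stable set polytope $\stab(G)$ equals a semidefinite relaxation, the theta body (see \cite{GLS}). Lov\'asz and Schrijver \cite{LS91} later defined a tighter semidefinite relaxation $\LS_+(G)$. The graphs with $\LS_+(G)=\stab(G)$ are called \emph{$\LS_+$-perfect}. Among them are the \emph{near-bipartite} graphs, in which the non-neighbours of each node induce a bipartite graph. Bianchi, Escalante, Nasini and Tun\c{c}el proposed the following converse.

\begin{conjecture}[\cite{BENT}]\label{conj}
Every $\LS_+$-perfect graph $G$ for which $\stab(G)$ has a full-support facet is near-bipartite.
\end{conjecture}

The conjecture is known for webs \cite{EN}, line graphs \cite{ENW} and, more generally, claw-free graphs \cite{BENW}. The main theorem of \cite{BENT} settles it for \emph{$\fs$-perfect} (full-support-perfect) graphs. These are the graphs whose stable set polytope can be described by non-negativity constraints, clique constraints and at most one further inequality, in which every node has a nonzero coefficient. Such a graph is \emph{properly} $\fs$-perfect if it is not perfect.

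\begin{theorem}[Bianchi, Escalante, Nasini and Tun\c{c}el \cite{BENT}]\label{main}
If $G$ is properly $\fs$-perfect and $\LS_+$-perfect, then $G$ is the complete join of a minimally imperfect graph and a (possibly empty) complete graph.
\end{theorem}

The proof in \cite{BENT} reduces to a minimally imperfect graph with one additional node, and then splits into two cases by the Strong Perfect Graph Theorem \cite{CRST}. For odd antiholes, a family of matrices is shown to be positive semidefinite through Schur complements and determinant recurrences. For odd holes, the graph is shown to arise from one of two six-node graphs, found in \cite{LT} and \cite{EMN}, by odd subdivisions, stretchings and clique subdivisions, and each of these operations has to preserve $\LS_+$-imperfection. Au and Tun\c{c}el \cite{AT1} have since given a general framework for operations of this kind, and \cite{BENW} uses the antihole case as a known result. We are not aware of an earlier proof of Theorem~\ref{main} along different lines.

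We keep the reduction to one additional node from \cite{BENT} and replace both cases by one construction. We add up the rank-one matrices of some stable sets lying on a facet, add a multiple of the matrix of the empty set, and \emph{subtract} the matrix of one stable set off the facet. The idea of perturbing an average of tight stable sets is not new: Au and Tun\c{c}el \cite{AT2} use such points to bound the $\LS_+$-rank of stretched cliques. Our contribution is the choice of the perturbation, which allows all constraints to be checked without computing the matrix. Apart from elementary facts on polyhedra, the only result we quote in the proof is Lov\'asz's characterization of perfect graphs \cite{Lov}.

Section~\ref{sec:def} fixes the notation and recalls two properties of minimally imperfect graphs. Section~\ref{sec:node} describes the facet created by one additional node. In Section~\ref{sec:main} we state a condition under which $\LS_+(G)$ violates this facet, and deduce Theorem~\ref{main}. The certificate matrix is built in Section~\ref{sec:LS}, and Section~\ref{sec:end} contains an example and some consequences.

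\section{Definitions and preliminary results}\label{sec:def}

\subsection{Graphs and stable sets}

Let $G=(V,E)$ be a finite simple graph. We identify a set $C\subseteq V$ with the subgraph it induces, and write $\alpha(C)$ and $\omega(C)$ for its stability number and clique number, with $\alpha(\emptyset)=0$. For $v\in V\setminus C$, the set of nodes of $C$ not adjacent to $v$ is denoted by $C\ominus v$. The \emph{complete join} of two disjoint graphs is their union together with all edges between them.

The incidence vector of $S\subseteq V$ is $\chi^S\in\R^V$, and $\stab(G)$ is the convex hull of the vectors $\chi^S$ with $S$ stable. A stable set $S$ is a \emph{root} of an inequality if $\chi^S$ satisfies it with equality. Since $\stab(G)$ is full-dimensional, every system of linear inequalities describing it contains a positive multiple of each facet defining inequality. We regard $\R^C$ as a coordinate subspace of $\R^V$.

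\subsection{Minimally imperfect graphs}

An imperfect graph is \emph{minimally imperfect} if all its proper induced subgraphs are perfect. Lov\'asz \cite{Lov} proved that a graph is perfect if and only if each of its induced subgraphs $H$ has at most $\alpha(H)\omega(H)$ nodes; see \cite{Gas} for a short proof. The next lemma is a classical consequence (compare \cite{Pad74}).

\begin{lemma}\label{minimp}
Let $C\subseteq V$ be minimally imperfect, and let $\cM$ be the family of its maximum stable sets.
\begin{enumerate}
\item For distinct $p,q\in C$, some member of $\cM$ contains $q$ but not $p$, and some member contains neither.
\item The vectors $\chi^S$, $S\in\cM$, span $\R^C$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\alpha=\alpha(C)$ and $\omega=\omega(C)\geq2$. By Lov\'asz's theorem, $|C|\geq\alpha\omega+1$. For $p\in C$, the graph $C\setminus\{p\}$ is perfect, so it can be coloured with $\omega$ colours. As it has at least $\alpha\omega$ nodes, all $\omega$ colour classes belong to $\cM$. The class of $q$ and any other class give (1).

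The same partitions show that the span in (2) contains $\chi^{C\setminus\{p\}}$ for every $p\in C$. Hence it contains their sum $(|C|-1)\chi^C$, and so every unit vector $\chi^C-\chi^{C\setminus\{p\}}$.
\end{proof}

\subsection{The relaxation $\LS_+(G)$}

Let $\e_0$ and $\e_i$, $i\in V$, be the unit vectors of $\R^{\{0\}\cup V}$, where $0\notin V$. The \emph{edge relaxation} $\fra(G)$ consists of the points $x\in[0,1]^V$ with $x_j+x_k\leq1$ for all $jk\in E$. Its homogenization $\cone(\fra(G))$ is defined by the inequalities $g^\top y\geq0$, where $g$ ranges over the vectors
\begin{equation}\label{gens}
\e_j,\quad \e_0-\e_j\quad(j\in V),\qquad \e_0-\e_j-\e_k\quad(jk\in E).
\end{equation}
By definition \cite{LS91}, $x\in\LS_+(G)$ if $\binom1x=Y\e_0$ for some symmetric matrix $Y$ such that
\begin{itemize}
\item[(a)] $Y\e_0=\diag(Y)$;
\item[(b)] $Y$ is positive semidefinite;
\item[(c)] $g^\top Yf\geq0$ for all $g$ in \eqref{gens} and all $f\in\{\e_i,\e_0-\e_i\}$, $i\in V$.
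\end{itemize}
Condition (c) spells out that $Y\e_i$ and $Y(\e_0-\e_i)$ lie in $\cone(\fra(G))$. For $S\subseteq V$ we write $u_S=\e_0+\sum_{i\in S}\e_i$. In particular, $u_\emptyset=\e_0$.

\section{Minimally imperfect graphs with one additional node}\label{sec:node}

Let $C\subseteq V$ be minimally imperfect, let $\cM$ be the family of its maximum stable sets, and let $v\in V\setminus C$. Choose a maximum stable set $T$ of $C\ominus v$ and put
\[
\alpha=\alpha(C),\qquad t=|T|=\alpha(C\ominus v),\qquad \cR=\cM\cup\{T\cup\{v\}\}.
\]
As in \cite{BENT}, we consider the inequality
\begin{equation}\label{lifted}
\sum_{i\in C}x_i+(\alpha-t)\,x_v\leq\alpha ,
\end{equation}
which is the lifting, in the sense of Padberg \cite{Pad73}, of the rank constraint of $C$.

\begin{lemma}\label{facet}
Inequality \eqref{lifted} is valid for $\stab(G)$, every member of $\cR$ is a root of it, and it defines a facet of $\stab(C\cup\{v\})$.
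\end{lemma}

\begin{proof}
A stable set has at most $\alpha$ nodes in $C$, and at most $t$ if it contains $v$. So \eqref{lifted} is valid, and the members of $\cR$ attain equality. By Lemma~\ref{minimp}(2), their incidence vectors span $\R^{C\cup\{v\}}$. Thus there are $|C|+1$ linearly independent roots.
\end{proof}

If $t<\alpha$, then $T$ itself is not a root. The key observation is that it looks like one on any node together with any edge.

\begin{lemma}\label{local}
Suppose that $t<\alpha$. Let $U\subseteq V$ consist of at most two nodes, or of three nodes two of which are adjacent. Then $S\cap U=T\cap U$ for some $S\in\cR$.
\end{lemma}

\begin{proof}
If $v\notin U$, take $S=T\cup\{v\}$. Now let $v\in U$, so that $|U\cap C|\leq2$. Also $|U\cap T|\leq1$, since otherwise $U$ would consist of three nodes of the stable set $T\cup\{v\}$. As $t<\alpha<|C|$, the set $C\setminus T$ has at least two nodes. Adding such nodes to $U\cap C$ if necessary, we obtain distinct $p,q\in C$ with $U\cap C\subseteq\{p,q\}$ and $p\notin T$. By Lemma~\ref{minimp}(1), some $S\in\cM$ agrees with $T$ on $\{p,q\}$. Both $S$ and $T$ are subsets of $C$, so they agree on $U$.
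\end{proof}

\section{The characterization for $\fs$-perfect graphs}\label{sec:main}

The following theorem is all we need about the operator. Its proof is given in Section~\ref{sec:LS}.

\begin{theorem}\label{key}
Let $G=(V,E)$ be any graph, let $C\subseteq V$ be minimally imperfect and let $v\in V\setminus C$. If $0<\alpha(C\ominus v)<\alpha(C)$, then some point of $\LS_+(G)$ violates \eqref{lifted}. In particular, $G$ is not $\LS_+$-perfect.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $G$ is imperfect, some $C\subseteq V$ is minimally imperfect. We may assume that $C\neq V$. Fix a description of $\stab(G)$ by non-negativity constraints, clique constraints and at most one full-support inequality $a^\top x\leq b$.

Let $v\in V\setminus C$. Setting the variables outside $C\cup\{v\}$ to zero gives a description of $\stab(C\cup\{v\})$, which by Lemma~\ref{facet} contains a positive multiple of \eqref{lifted}. The support of \eqref{lifted} contains $C$, which is not a clique, so this multiple comes from neither a non-negativity constraint nor a clique constraint. Therefore the inequality $a^\top x\leq b$ is present and restricts to a positive multiple of \eqref{lifted}. In particular,
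\[
b>0\qquad\text{and}\qquad \frac{a_v}{b}=1-\frac{\alpha(C\ominus v)}{\alpha(C)} .
\]
Since $a_v\neq0$, we have $\alpha(C\ominus v)<\alpha(C)$. As $G$ is $\LS_+$-perfect, Theorem~\ref{key} gives $\alpha(C\ominus v)=0$. Thus $v$ is adjacent to every node of $C$, and $a_v=b$.

This holds for every $v\in V\setminus C$. Two nonadjacent nodes of $V\setminus C$ would form a stable set $S$ with $a^\top\chi^S=2b>b$. Hence $V\setminus C$ is a clique, completely joined to $C$.
\end{proof}

As observed in \cite{BENT}, Conjecture~\ref{conj} follows for $\fs$-perfect graphs. Indeed, a perfect graph with a full-support facet is complete \cite{Chv}. A minimally imperfect graph is an odd hole or an odd antihole \cite{CRST}, so its complete join with a complete graph is near-bipartite. The Strong Perfect Graph Theorem is used only in this last deduction, which is not part of Theorem~\ref{main}.

\section{A certificate for the $\LS_+$-operator}\label{sec:LS}

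\begin{proof}[Proof of Theorem~\ref{key}]
We use the notation of Section~\ref{sec:node} and put $\sigma=1-t/\alpha$. By Lemma~\ref{minimp}(2), there are real numbers $\lambda_S$ with $\chi^T=\sum_{S\in\cM}\lambda_S\chi^S$. Summing the coordinates gives $\sum_{S\in\cM}\lambda_S=t/\alpha$, and therefore
\begin{equation}\label{comb}
u_T=\sigma u_\emptyset+\sum_{S\in\cM}\lambda_Su_S .
\end{equation}
The hypothesis says that $0<\sigma<1$. So we can choose first $\theta$ and then $N\geq1$ such that
\begin{equation}\label{choice}
\sigma^2<\theta<\sigma\qquad\text{and}\qquad
\frac{\sigma^2}{\theta}+\frac1N\sum_{S\in\cM}\lambda_S^2\leq1 .
\end{equation}
Define
\[
Y=N\sum_{S\in\cR}u_Su_S^\top+\theta\,u_\emptyset u_\emptyset^\top-u_Tu_T^\top .
\]
We check that $Y$ satisfies (a), (b) and (c).

\smallskip
(a) This condition is linear, and it holds for every matrix $u_Su_S^\top$.

\smallskip
(b) For every vector $z$, it follows from \eqref{comb}, the Cauchy-Schwarz inequality and \eqref{choice} that
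\begin{align*}
(z^\top u_T)^2
&\leq\Big(\frac{\sigma^2}{\theta}+\frac1N\sum_{S\in\cM}\lambda_S^2\Big)
\Big(\theta\,(z^\top u_\emptyset)^2+N\sum_{S\in\cM}(z^\top u_S)^2\Big)\\
&\leq\theta\,(z^\top u_\emptyset)^2+N\sum_{S\in\cR}(z^\top u_S)^2 .
\end{align*}
That is, $z^\top Yz\geq0$.

\smallskip
(c) Fix $f$ and $g$ as in (c) and put $\varphi(S)=(g^\top u_S)(f^\top u_S)$. Then $\varphi(S)\geq0$ for every stable set $S$. Moreover, $\varphi(S)$ depends only on $S\cap U$, where $U$ is the set of nodes occurring in $f$ or $g$. Here $U=\{i,j\}$, or $U=\{i,j,k\}$ with $jk\in E$, and $i$ may coincide with $j$ or $k$. By Lemma~\ref{local}, some $S\in\cR$ has $\varphi(S)=\varphi(T)$. Hence
\[
g^\top Yf=N\sum_{S\in\cR}\varphi(S)+\theta\varphi(\emptyset)-\varphi(T)\geq(N-1)\varphi(T)\geq0 .
\]

\smallskip
Since $Y_{00}=N|\cR|+\theta-1>0$, the matrix $Y/Y_{00}$ also satisfies (a), (b) and (c). So the point $x$ defined by $\binom1x=Y\e_0/Y_{00}$ lies in $\LS_+(G)$, and
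\[
Y_{00}\binom1x=N\sum_{S\in\cR}u_S+\theta u_\emptyset-u_T .
\]
The slack of \eqref{lifted} is $0$ at every member of $\cR$, it is $\alpha$ at $\emptyset$, and it is $\alpha-t=\sigma\alpha$ at $T$. Its slack at $x$ is therefore $(\theta-\sigma)\alpha/Y_{00}$, which is negative.
\end{proof}

\section{Conclusions and further remarks}\label{sec:end}

The construction works because the slack of $T$ is $\sigma$ times the slack of the empty set. Violating the facet involves the slacks themselves and requires $\theta<\sigma$. Positive semidefiniteness involves their squares, and for large $N$ it is enough that $\theta>\sigma^2$.

As an example, let $C$ be the cycle on the nodes $1,\dots,5$, and let $v$ be adjacent to $1,2,3$ or to $1,2,3,4$. These are the six-node graphs of \cite{LT} and \cite{EMN}, respectively. In both we can take $T=\{5\}$. Then $\sigma=\frac12$ and all five $\lambda_S$ equal $\pm\frac12$, so $\theta=\frac13$ and $N=5$ satisfy \eqref{choice}. The resulting point of $\LS_+(G)$ is
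\[
(x_1,\dots,x_5,x_v)=\tfrac1{88}\,(30,30,30,30,42,15),
\]
and its coordinates add up to $\frac{177}{88}>2$.

Theorem~\ref{key} does not assume that $G$ is $\fs$-perfect, so it also gives the following.

\begin{corollary}
Let $G$ be $\LS_+$-perfect and let $C\subseteq V$ be minimally imperfect with $\alpha(C)=\alpha(G)$. Then $G$ is the complete join of $C$ and $V\setminus C$.
\end{corollary}

\begin{proof}
Every $v\in V\setminus C$ satisfies $\alpha(C\ominus v)\leq\alpha(G)-1<\alpha(C)$. By Theorem~\ref{key}, the set $C\ominus v$ is empty.
\end{proof}

For $\alpha(G)=2$ this is the fact about odd antiholes on which \cite{BENW} relies. Finally, minimal imperfection entered our argument only through the partitions in the proof of Lemma~\ref{minimp}. Hence Theorem~\ref{key} remains true for every induced subgraph $C$ such that, for each $p\in C$, the set $C\setminus\{p\}$ can be partitioned into at least two maximum stable sets of $C$. This includes all partitionable graphs.

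\end{document}
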